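# A short proof of the full metastable Γ-expansion of the Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Gesù and Mariani determined the full expansion by Γ-convergence of the Fisher information relative to $e^{-\beta V}$, for a generic multiwell potential $V$ and $\beta\to\infty$. Their proof rests on semiclassical spectral theory, and later proofs rest on the metastability theory of the associated diffusion. We prove the theorem directly, under the original hypotheses, on $\mathbb R^d$ and on compact manifolds. The tools are integration by parts, the Morse lemma, Gaussian integrals and the unweighted Poincaré inequality on a fixed domain.

## 1. The theorem

Let $M$ be $\mathbb R^d$ or a compact $d$-dimensional Riemannian manifold without boundary. Let $\mathcal P(M)$ be the space of probability measures on $M$, with the weak topology. Integrals with no indicated measure are taken with respect to volume. Given $V:M\to\mathbb R$, put
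$$m_\beta=e^{-\beta V}\mathrm{vol},\qquad \mathcal E_\beta(f)=\int|\nabla f|^2\,dm_\beta .$$
The rescaled Fisher information is
$$I_\beta(\mu)=\frac2{\beta^2}\,\mathcal E_\beta(f)\quad\text{if }\mu=f^2m_\beta\text{ with }0\le f\in H^1_{\rm loc},\qquad I_\beta(\mu)=\infty\quad\text{otherwise}.\tag{1}$$

Let $H(p,q)$ be the infimum of $\max_\gamma V$ over paths $\gamma$ from $p$ to $q$. The depth of a local minimum $x$ is
$$W(x)=\inf\{H(x,q):\ q\neq x,\ V(q)\le V(x)\}-V(x).$$
The hypotheses are those of [DM].

- **A1.** $V$ is a smooth Morse function.
- **A2.** If $M=\mathbb R^d$, then for some $\beta_0$ the function $R=\inf_{\beta\ge\beta_0}\big(\frac14|\nabla V|^2-\frac1{2\beta}\Delta V\big)$ tends to $+\infty$ at infinity.
- **A3.** If $M=\mathbb R^d$, then $m_\beta(M)<\infty$ for $\beta\ge\beta_0$.
- **A4.** If $x$ is a local minimum with $W(x)<\infty$, then the connected component of $x$ in $\{V\le V(x)+W(x)\}$ contains exactly one critical point $\hat x$ with $V(\hat x)=V(x)+W(x)$.
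- **A5.** Distinct local minima have distinct depths.

We may take $\beta_0>0$. As we check below, there are finitely many critical points and a unique global minimizer $x_0$. Label the local minima $x_0,\dots,x_n$ so that the depths $W_k=W(x_k)$ satisfy
$$\infty=W_0>W_1>\dots>W_n>0.$$
At a critical point $z$, let $\xi_1(z)\le\dots\le\xi_d(z)$ be the eigenvalues of $\operatorname{Hess}V(z)$. Set
$$\zeta(z)=2\sum_{i:\,\xi_i(z)<0}|\xi_i(z)|,\qquad D(z)=|\det\operatorname{Hess}V(z)|^{1/2},\qquad c_k=\frac{|\xi_1(\hat x_k)|}{\pi}\,\frac{D(x_k)}{D(\hat x_k)} .$$
Put $\zeta=\infty$ at noncritical points. For $1\le k\le n$, let $\eta_k$ be the function equal to $0$ at $x_0,\dots,x_{k-1}$, to $c_k$ at $x_k$, and to $\infty$ elsewhere. Define
$$I(\mu)=\frac12\int|\nabla V|^2d\mu,\qquad J(\mu)=\int\zeta\,d\mu,\qquad J_k(\mu)=\int\eta_k\,d\mu .$$

**Theorem** (Di Gesù–Mariani). *Assume A1–A5. The functionals $I_\beta$ are lower semicontinuous and equicoercive, and $I,J,J_k$ are lower semicontinuous and coercive. As $\beta\to\infty$,*
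$$I_\beta\xrightarrow{\ \Gamma\ }I,\qquad \beta I_\beta\xrightarrow{\ \Gamma\ }J,\qquad \beta e^{\beta W_k}I_\beta\xrightarrow{\ \Gamma\ }J_k\quad(1\le k\le n).$$

Here $\Phi_\beta\xrightarrow{\Gamma}\Phi$ means two things. The *lower bound* is that $\liminf\Phi_\beta(\mu_\beta)\ge\Phi(\mu)$ whenever $\mu_\beta\to\mu$. The *upper bound* is that every $\mu$ is the limit of some family $\mu_\beta$ with $\limsup\Phi_\beta(\mu_\beta)\le\Phi(\mu)$. We prove the lower bounds along arbitrary sequences $\beta\to\infty$, so we may pass to subsequences freely.

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [DM] imports two theorems. One is Simon's harmonic approximation of the low-lying spectrum [Si]. The other is the Eyring–Kramers formula for the exponentially small eigenvalues of the Witten Laplacian [HKN] (see also [BGK]). It then constructs quasimodes, localizes eigenfunctions, and expands $f$ spectrally.

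Landim, Lee and Mariani [LLM] treat non-generic Morse potentials on $\mathbb R^d$, under other growth conditions and a hypothesis on heteroclinic orbits. They use the resolvent approach to metastability and the hierarchy of limiting Markov chains of Landim, Lee and Seo. Landim and Maura [LM] treat non-reversible diffusions on the circle. Kim and Seo [KS] derive Γ-expansions for a large class of diffusions from a metastable hierarchy of resolvent limits. That hierarchy is their hypothesis, and for overdamped Langevin dynamics it is again supplied by the work of Landim, Lee and Seo. These three papers cover situations outside A1–A5, which we do not consider.

**What is new.** The statement is that of [DM]; the contribution is the proof. It uses no spectral theory, stochastic process, resolvent, equilibrium potential or elliptic regularity. No result from the papers above is assumed, and all domains and cutoffs are independent of $\beta$. Three devices replace the earlier machinery.

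1. At scale $\beta$, one fixed vector field gives an inequality with no error term, namely (7). This replaces the harmonic approximation.
2. At the exponential scales, the lower bound is proved for one well at a time, by one integration by parts across its saddle. There is no induction on the wells.
3. The matching test function is given by a single global formula, $G(\sqrt\beta\,\phi)$. Its energy is exactly a Laplace integral, so there are no gluing errors.

The eigenvalue asymptotics that [DM] takes from [HKN] then follow as a corollary (Section 7).

**Borrowed ideas.** Equicoercivity, the first scale and the use of convexity are handled essentially as in [DM]. The error-function profile at a saddle is classical in capacity estimates [BEGK]; for its use in quasimodes see [LPM, D]. Our Cauchy–Schwarz step is a local form of Thomson's principle, related to the mean-difference estimate of [MS]. The picture of sublevel components as islands joined by bridges appears in [AJV]. Near-constancy below the barrier, Morse coordinates and a separating function are used in [WZ] to study transition times. Γ-convergence was applied to Kramers' problem in [PSV].

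## 3. Preliminaries

Throughout, $\kappa=\sqrt{2\pi/\beta}$. *Exponentially small* means $O(e^{-c\beta})$ for some $c>0$.

### Textbook tools

**Dual formula.** The usual equivalent definition of the Fisher information is
$$I_\beta(\mu)=\sup_X\int\Big(X\cdot\nabla V-\tfrac12|X|^2-\tfrac1\beta\operatorname{div}X\Big)d\mu,\tag{2}$$
where $X$ ranges over smooth compactly supported vector fields.

To recall why, put $\varrho=e^{\beta V}\mu$. The terms linear in $X$ equal $\beta^{-1}\langle\nabla\varrho,e^{-\beta V}X\rangle$ in the sense of distributions. By the Riesz theorem, the supremum is finite exactly when $\nabla\varrho=\beta b\varrho$ with $b\in L^2(\mu)$, and it then equals $\frac12\int|b|^2d\mu$. In that case $\varrho$ is a function, because its gradient is a measure. Hence $\varrho\in W^{1,1}_{\rm loc}$, and the chain rule gives (1) with $f=\sqrt\varrho$.

By (2), $I_\beta$ is convex and lower semicontinuous.

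**Morse coordinates.** Near a critical point $z$ there are coordinates $u$, centred at $z$, in which
$$V=V(z)+\tfrac12\sum_i\operatorname{sgn}(\xi_i)\,u_i^2 .$$
After a linear change preserving this quadratic form, $\partial_{u_i}=e_i/\sqrt{|\xi_i|}$ at $z$, where $(e_i)$ is an orthonormal eigenbasis of the Hessian. Writing $\mathrm{vol}=\rho\,du$, we therefore have, at $z$,
$$|\partial_{u_i}|^2=1/|\xi_i|,\qquad\nabla u_i\cdot\nabla u_j=|\xi_i|\,\delta_{ij},\qquad\rho=1/D(z).\tag{3}$$

**Gaussian integrals.** If $g$ is bounded and continuous at $0$, then $\int g\,e^{-\beta|u|^2/2}du=\kappa^d(g(0)+o(1))$. For a small ball $B$ around a local minimum $x$, and for any $t\in\mathbb R$, we have
$$m_\beta(B)\sim\kappa^de^{-\beta V(x)}/D(x),\qquad m_\beta(\{V\ge t\})=O(e^{-\beta t}).\tag{4}$$
The first relation follows from (3). The second holds because $e^{-\beta V}\le e^{-(\beta-\beta_0)t}e^{-\beta_0V}$ on $\{V\ge t\}$.

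**Poincaré inequality.** Let $A$ be open and connected, $B\subset A$ a closed ball, and $Q\subset A$ compact. There are a compact set $Q'\subset A$ and a constant $C$ such that
$$\int_Q|f-f_B|^2\le C\int_{Q'}|\nabla f|^2\qquad\text{for all }f\in H^1_{\rm loc}(A),\tag{5}$$
where $f_B$ is the volume average of $f$ on $B$. This is the usual inequality on a smooth connected domain that contains $Q\cup B$ and is relatively compact in $A$.

### Compactness

For compact $M$ there is nothing to prove, so let $M=\mathbb R^d$. The function
$$R=\tfrac14|\nabla V|^2-\tfrac1{2\beta_0}(\Delta V)^+$$
is continuous and tends to infinity. Thus $|\nabla V|\to\infty$, and there are finitely many critical points.

The integrable function $g=e^{-\beta_0V}$ satisfies $\Delta g\ge2\beta_0^2Rg\ge0$ outside a compact set. The mean value inequality on unit balls gives $g\to0$ at infinity. So $V$ has compact sublevel sets.

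For $\beta\ge2\beta_0$, take $X=\chi^2\nabla V$ in (2), where $0\le\chi\le1$ is a cutoff. The integrand is at least
$$\chi^2\Big(\tfrac12|\nabla V|^2-\tfrac1\beta\Delta V\Big)-\tfrac2\beta\chi|\nabla\chi||\nabla V|\ \ge\ \chi^2R-\tfrac4{\beta^2}|\nabla\chi|^2 .$$
Letting $\chi\to1$ with $\|\nabla\chi\|_\infty\to0$ gives $I_\beta(\mu)\ge\int R\,d\mu$. Hence $\bigcup_{\beta\ge2\beta_0}\{I_\beta\le t\}$ is tight for each $t$, which proves equicoercivity.

Each of $I,J,J_k$ is the integral of a nonnegative lower semicontinuous function with compact sublevel sets. So each is lower semicontinuous and coercive.

### Upper bounds need only be proved at Dirac masses

Each proposed limit has the form $\Phi(\mu)=\int g\,d\mu$. By convexity of $I_\beta$, the upper bound passes from Dirac masses to finitely supported measures.

If $\Phi(\mu)<\infty$, there are finitely supported $\mu^N\to\mu$ with $\Phi(\mu^N)\to\Phi(\mu)$. Indeed, by the law of large numbers, the empirical measures of almost every i.i.d. sample from $\mu$ have this property. A diagonal argument gives the upper bound at $\mu$.

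## 4. The scales $1$ and $\beta$

**Lower bound for $I_\beta$.** Let $\mu_\beta\to\mu$. Taking $X=\chi\nabla V$ in (2), with a cutoff $0\le\chi\le1$, gives
$$\liminf I_\beta(\mu_\beta)\ge\int\big(\chi-\tfrac12\chi^2\big)|\nabla V|^2d\mu.\tag{6}$$
The right side tends to $I(\mu)$ as $\chi\uparrow1$.

**Lower bound for $\beta I_\beta$.** Choose a smooth compactly supported field $P$ of symmetric endomorphisms of $TM$ with $0\le P\le\mathrm{Id}$. We require that, at each critical point $z$, $P(z)$ is the orthogonal projection onto the span of the eigenvectors of $\operatorname{Hess}V(z)$ with negative eigenvalue. To construct $P$, keep each projection constant in a local orthonormal frame and multiply by cutoffs with disjoint supports.

Take $X=2P\nabla V$. Then
$$X\cdot\nabla V-\tfrac12|X|^2=2\,\nabla V\cdot(P-P^2)\nabla V\ge0,$$
so (2) gives
$$\beta I_\beta(\nu)\ge-\int\operatorname{div}X\,d\nu\qquad\text{for all }\beta>0\text{ and }\nu\in\mathcal P(M).\tag{7}$$
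At a critical point, $-\operatorname{div}X=-2\operatorname{tr}(P\operatorname{Hess}V)=\zeta$.

Now let $\mu_\beta\to\mu$ with $\liminf\beta I_\beta(\mu_\beta)<\infty$. Then $I(\mu)=0$ by (6), so $\mu$ is carried by the critical points. Since $\operatorname{div}X$ is bounded and continuous, (7) gives $\liminf\beta I_\beta(\mu_\beta)\ge J(\mu)$.

**Both upper bounds.** Fix $z\in M$ and coordinates $u$ centred at $z$, using Morse coordinates if $z$ is critical. Let $U=|u|^2/2$, and let $\chi$ be a cutoff supported in the chart and equal to $1$ near $z$. The probability measures $\nu_\beta=Z^{-1}\chi^2e^{-\beta U}\mathrm{vol}$ converge to $\delta_z$. By (1),
$$I_\beta(\nu_\beta)=\frac1{2Z}\int\Big|\chi\nabla(V-U)+\frac2\beta\nabla\chi\Big|^2e^{-\beta U}=\frac12\int|\nabla(V-U)|^2d\nu_\beta+O(e^{-c\beta}).$$
This tends to $\frac12|\nabla V(z)|^2=I(\delta_z)$.

If $z$ is critical, then $V-U=V(z)-\sum_{\xi_i<0}u_i^2$. By (3),
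$$\tfrac12|\nabla(V-U)|^2=2\sum_{\xi_i<0}|\xi_i|\,u_i^2+O(|u|^3).$$
Since $\beta\int u_i^2\,d\nu_\beta\to1$ and $\beta\int|u|^3d\nu_\beta\to0$, we get $\beta I_\beta(\nu_\beta)\to\zeta(z)=J(\delta_z)$. If $z$ is not critical, then $J(\delta_z)=\infty$ and there is nothing to prove.

This proves the first two Γ-limits.

## 5. The shape of a well

This section turns A4 and A5 into the familiar picture of a well joined to a deeper one at a single saddle.

**Lemma 1.** *Let $t\le\infty$, and let $K$ be a connected component of $\{V\le t\}$ with $\min_KV<t$. Then $V$ has exactly one minimizer on $K$.*

*Proof.* The minimizers are local minima of $V$, so they form a finite set $S$. Suppose $|S|\ge2$, and choose distinct $p,q\in S$ with $H(p,q)$ least. We have $H(p,q)\le t$, since for every $\varepsilon>0$ the set $K$ lies in one path component of the open set $\{V<t+\varepsilon\}$.

Any $q'\ne p$ with $V(q')\le V(p)$ either belongs to $S$, or lies outside $K$ and then has $H(p,q')\ge t$. Hence $W(p)=H(p,q)-V(p)$. By symmetry this also equals $W(q)$, contradicting A5. ∎

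Taking $t=\infty$, each component of $M$ has a unique minimizer, and its depth is infinite. By A5, $M$ is connected and $x_0$ is the unique global minimizer.

Now fix $k\ge1$ and write
$$x=x_k,\qquad z=\hat x_k,\qquad w=W_k,\qquad\lambda=|\xi_1(z)|.$$
Adding a constant to $V$ does not change $I_\beta$, so **we normalize $V(x)=0$**. Then $V(z)=w$. Let $F=\{V\le w\}$, and let $A$ be the component of $x$ in $\{V<w\}$.

**Lemma 2.**

(a) *$V>0$ on $\bar A\setminus\{x\}$.*

(b) *$\bar A\setminus\{z\}$ is relatively open in $F$.*

(c) *On a Morse coordinate ball $N$ around $z$, with $u=(s,y)\in\mathbb R\times\mathbb R^{d-1}$,*
$$V=w-\tfrac12s^2+\tfrac12|y|^2,\qquad A\cap N=\{s>|y|\}.$$

(d) *The cone $\{s<-|y|\}\subset N$ lies in another component $A'$ of $\{V<w\}$, and $V<0$ somewhere in $A'$.*

When $d=1$, the variable $y$ is absent here and below.

*Proof.* Every point of $A$ is joined to $x$ by a path on which $\max V<w$, and $V=w$ on $\partial A$. So (a) follows from the definition of $W(x)$.

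Let $K$ be the component of $x$ in $F$. We make two observations.

(i) *If $C\subset K$ is a component of $\{V<w\}$, then $\bar C\setminus\{z\}$ is open in $F$.* By A4, a point of $\partial C\setminus\{z\}$ is a regular point of $V$. In a suitable coordinate ball around it, $\{V<w\}$ is an open half-ball and $F$ is its closure. This half-ball meets $C$, so it lies in $C$. This proves (i), and hence (b).

(ii) *If $E\ni x$ is open and closed in $F$, then $E$ contains another point of $\{V\le0\}$.* Choose a compact neighbourhood $O$ of $E$ with $O\cap F=E$. Then $V\ge w+\varepsilon$ on $\partial O$ for some $\varepsilon>0$. If (ii) failed, every path from $x$ to another point of $\{V\le0\}$ would cross $\partial O$. This would give $W(x)\ge w+\varepsilon$.

By (a) and (ii), $\bar A$ is not open in $F$. In view of (b), this means that $z\in\bar A$ and $F\cap N\not\subset\bar A$, where $N$ is a Morse ball around $z$. In particular $z$ is not a local minimum, so $\{V<w\}\cap N$ is dense in $F\cap N$.

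Thus $\{V<w\}\cap N$ meets $A$ without being contained in $A$, and so it is disconnected. This happens only when $z$ has index one. The set then consists of the two cones $\{\pm s>|y|\}$, and exactly one of them lies in $A$. Choosing the sign of $s$ gives (c) and defines $A'$.

The set $\bar A\cup\bar A'$ is connected and closed, and it contains $F\cap N$. By (i) it is open in $F$, so it equals $K$. By (ii) and Lemma 1, $\min_KV<0$. By (a), this minimum is attained in $A'$. ∎

## 6. The exponential scales

Everything follows from a statement about a single well.

**Proposition 3.** *Let $1\le k\le n$.*

(a) *If $\mu_\beta\to\mu$, then $\liminf\beta e^{\beta W_k}I_\beta(\mu_\beta)\ge c_k\,\mu(\{x_k\})$.*

(b) *There are $\nu_\beta\to\delta_{x_k}$ with $\beta e^{\beta W_k}I_\beta(\nu_\beta)\to c_k$.*

We keep the notation and normalization of Section 5. For a probability measure $f^2m_\beta$, definition (1) reads
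$$\beta e^{\beta w}I_\beta(f^2m_\beta)=\frac{\kappa^2}\pi\,e^{\beta w}\,\mathcal E_\beta(f).\tag{8}$$

### Proof of (a)

We may assume that $\mu(\{x\})>0$ and, along a subsequence realizing the lower limit, that $\mu_\beta=f^2m_\beta$ with $\mathcal E_\beta(f)\le C\beta e^{-\beta w}$. Here $f\ge0$ depends on $\beta$.

*Step 1: $f$ is nearly constant on each side of the saddle.* For a compact set $Q'\subset\{V<w\}$, the quantity
$$\int_{Q'}|\nabla f|^2\le e^{\beta\max_{Q'}V}\mathcal E_\beta(f)$$
is exponentially small. Fix a small closed ball $B\subset A$ centred at $x$ and a closed ball $B'\subset A'\cap\{V<0\}$. Put $a=f_B$. The average $f_{B'}$ is exponentially small, because $\int f^2dm_\beta=1$ gives $\int_{B'}f^2\le e^{\beta\max_{B'}V}$. By (5),
$$f-a\ \text{ is exponentially small in }L^2_{\rm loc}(A),\qquad f\ \text{ is exponentially small in }L^2_{\rm loc}(A').\tag{9}$$
These norms are unweighted.

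Since $e^{-\beta V}\le1$ on $B$, (9) gives $\mu_\beta(B)^{1/2}\le a\,m_\beta(B)^{1/2}+o(1)$. Weak convergence gives $\liminf\mu_\beta(B)\ge\mu(\{x\})$. Hence, by (4),
$$\liminf a^2\kappa^d\ge D(x)\,\mu(\{x\}).\tag{10}$$
In particular $a\to\infty$.

*Step 2: the cost of passing from $0$ to $a$.* Fix $r>0$ such that $\Pi=\{|s|\le3r,\ |y|\le r\}$ lies in $N$. Fix $\theta\in C_c^\infty(-3r,3r)$ with $\theta=1$ on $[-2r,2r]$. Integrating by parts in $s$,
$$T:=\int_\Pi\theta(s)\,\partial_sf\;e^{-\beta|y|^2/2}\,ds\,dy=-\int_\Pi\theta'(s)\,f\,e^{-\beta|y|^2/2}\,ds\,dy .$$
The last integrand is supported in the two compact sets $\Pi\cap\{s\ge2r\}\subset A$ and $\Pi\cap\{s\le-2r\}\subset A'$. So (9) gives
$$T=a\int_{|y|\le r}e^{-\beta|y|^2/2}dy+O(e^{-c\beta})\sim a\,\kappa^{d-1}.$$

On the other hand, $|\partial_sf|\le|\partial_s|\,|\nabla f|$, and the Cauchy–Schwarz inequality gives
$$T^2\le\mathcal E_\beta(f)\int_\Pi\frac{\theta^2|\partial_s|^2}{\rho}\,e^{\beta(V-|y|^2)}\,ds\,dy .$$
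Here $V-|y|^2=w-\frac12(s^2+|y|^2)$. By (3), the last integral is asymptotic to $e^{\beta w}\kappa^dD(z)/\lambda$. Inserting both estimates in (8), we obtain
$$\beta e^{\beta w}I_\beta(\mu_\beta)\ge(1+o(1))\,\frac{\lambda}{\pi D(z)}\,a^2\kappa^d .$$
Together with (10), this proves (a). ∎

### Proof of (b)

*Step 1: extend the coordinate $s$ to all of $M$.* Let
$$F_+=\bar A,\qquad F_-=(F\setminus\bar A)\cup\{z\}.$$
By Lemma 2(b) and (c), these sets are compact, they meet only at $z$, and $F_\pm\cap N=\{\pm s\ge|y|\}$. We claim that there is $\phi\in C_c^\infty(M)$ with
$$\phi=s\ \text{ near }z,\qquad\pm\phi>\sqrt{w-V}\ \text{ on }F_\pm\setminus\{z\}.\tag{11}$$

Take a smooth partition of unity $\psi_0,\psi_+,\psi_-$ subordinate to the open cover $N$, $M\setminus F_-$, $M\setminus F_+$. Take a constant $L>\sqrt{w-\min V}$, and set
$$\phi=\psi_0\,s+L\psi_+-L\psi_- .$$
Both $\psi_\pm$ vanish near $z$, so $\phi=s$ there. On $F_\pm\setminus\{z\}$, the value of $\pm\phi$ is $L$ outside $N$, and is a convex combination of $L$ and $\pm s$ inside $N$. At those points of $N$ we have $\pm s>0$ and $s^2>s^2/2\ge w-V$. This proves (11). Multiplying $\phi$ by a cutoff equal to $1$ near $F$ makes its support compact and preserves (11).

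By (11), and since $V>w$ outside $F$,
$$V+\phi^2>w\ \text{ on }M\setminus\{z\},\qquad V+\phi^2=w+\tfrac12(s^2+|y|^2)\ \text{ near }z.\tag{12}$$

*Step 2: the test function.* Let $G$ be the standard normal distribution function, and put
$$f=G(\sqrt\beta\,\phi).$$
By (12) and (3),
$$\mathcal E_\beta(f)=\kappa^{-2}\int|\nabla\phi|^2e^{-\beta(V+\phi^2)}\sim\kappa^{d-2}e^{-\beta w}\frac\lambda{D(z)} .$$

The measure $f^2m_\beta$ has exponentially small mass outside any neighbourhood of $x$. We check this in each of three regions.

- On $M\setminus F$, use $f\le1$ and (4).
- On $F_+$, use $f\le1$ and Lemma 2(a).
- On $F_-$, use $G(-t)\le e^{-t^2/2}$ for $t\ge0$. This gives $f^2e^{-\beta V}\le e^{-\beta(V+\phi^2)}\le e^{-\beta w}$.

Near $x$ we have $f\to1$ uniformly, because $\phi(x)>0$. So $Z:=\int f^2dm_\beta\sim\kappa^d/D(x)$ by (4), and $\nu_\beta:=Z^{-1}f^2m_\beta\to\delta_x$. By (8),
$$\beta e^{\beta w}I_\beta(\nu_\beta)=\frac{\kappa^2e^{\beta w}\mathcal E_\beta(f)}{\pi Z}\longrightarrow\frac{\lambda D(x)}{\pi D(z)}=c_k .\qquad∎$$

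### End of the proof of the Theorem

Fix $1\le k\le n$.

*Lower bound.* Let $\mu_\beta\to\mu$. We may assume that $\beta e^{\beta W_k}I_\beta(\mu_\beta)$ is bounded. Then $\beta I_\beta(\mu_\beta)\to0$, so $J(\mu)=0$ by Section 4. Thus $\mu$ is carried by the local minima.

For $j>k$ we have $\beta e^{\beta W_j}I_\beta(\mu_\beta)\to0$, so $\mu(\{x_j\})=0$ by Proposition 3(a) applied to $x_j$. Hence $J_k(\mu)=c_k\,\mu(\{x_k\})$, and Proposition 3(a) applied to $x_k$ is the required bound.

*Upper bound.* It suffices to treat $\delta_{x_j}$ for $0\le j\le k$, since $J_k$ is infinite at all other Dirac masses. For $1\le j\le k$, the measures $\nu_\beta\to\delta_{x_j}$ of Proposition 3(b) satisfy
$$\beta e^{\beta W_k}I_\beta(\nu_\beta)=e^{-\beta(W_j-W_k)}(c_j+o(1))\longrightarrow\eta_k(x_j).$$
For $j=0$, the measure $m_\beta/m_\beta(M)$ has zero Fisher information. It converges to $\delta_{x_0}$ by (4), since $x_0$ is the unique global minimizer.

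The Theorem is proved. ∎

## 7. A by-product: the small eigenvalues

This section is not needed for the Theorem. It shows that the main spectral input of [DM] follows from the argument above.

Let $\ell_{\beta,k}$ be the min–max value of $\beta^{-1}\mathcal E_\beta(f)/\|f\|^2_{L^2(m_\beta)}$ over $(k+1)$-dimensional spaces of finite-energy functions in $L^2(m_\beta)$. These numbers are the eigenvalues of $-\beta^{-1}\Delta+\nabla V\cdot\nabla$.

**Corollary** ([HKN], [BGK]). *For $1\le k\le n$, $\ e^{\beta W_k}\ell_{\beta,k}\to c_k/2$.*

*Proof.* Let $f_0$ be the normalized constant, and let $f_1,\dots,f_k$ be the normalized test functions of Proposition 3(b). They concentrate at distinct points, so their Gram matrix tends to the identity. Also $\mathcal E_\beta(f_j)=o(\mathcal E_\beta(f_k))$ for $j<k$. Testing with their span gives $\limsup e^{\beta W_k}\ell_{\beta,k}\le c_k/2$.

Conversely, for each $j<k$ fix a small ball $B_j$ around $x_j$ on which the oscillation of $V$ is less than $W_k$. An almost optimal $(k+1)$-dimensional space contains a normalized $f$ with $f_{B_j}=0$ for all $j<k$ and
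$$\beta^{-1}\mathcal E_\beta(f)\le\ell_{\beta,k}+o(e^{-\beta W_k}).$$
The Poincaré inequality on $B_j$ gives
$$\int_{B_j}f^2dm_\beta\le Ce^{\beta\operatorname{osc}_{B_j}V}\mathcal E_\beta(f)\to0 .$$
Since $\mathcal E_\beta(|f|)=\mathcal E_\beta(f)$, the Theorem applies to the measures $f^2m_\beta$. They are precompact, and every limit point $\mu$ satisfies $J_k(\mu)<\infty$ and $\mu(\{x_j\})=0$ for $j<k$. So they converge to $\delta_{x_k}$, and the lower bound gives $\liminf 2e^{\beta W_k}\ell_{\beta,k}\ge c_k$. ∎
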